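\documentclass[preprint,aps,amsmath,amssymb]{revtex4-2}
\begin{document}
\title{Exact ground state and low-lying levels of inverse-square models\\
beyond the solvable cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
At integer coupling, the triangular structure of the Sutherland model with arbitrary internal symmetry is shown to imply operator inequalities between momenta and rapidities. As a result, the Jastrow function remains the ground state under a wide class of changes of the dispersion outside the Fermi sea. A local form of the inequalities is applied to the Ha--Haldane lattice model of spinless fermions with odd Jastrow exponent $m$, which is not a strong-coupling limit of the continuum model. For every such $m$ and every system size, the Jastrow function is proved to be the unique ground state up to a fixed fraction of the conjectured limiting density $1/m$. The fraction tends to one as $m\to\infty$. All levels in an energy interval independent of the size are obtained as well.
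\end{abstract}
\maketitle

Jastrow functions occur as exact eigenstates throughout the family of one-dimensional systems with inverse-square interaction. They appeared first in the Sutherland model \cite{Suth}, and later in the Haldane--Shastry (HS) chain \cite{Haldane,Shastry} and the supersymmetric $t$-$J$ model \cite{KY}. Ha and Haldane \cite{HH} constructed them for particles with $\nu$ colors, both in the continuum and on a lattice with any integer coupling $l$. Kato and Kuramoto \cite{KK} triangularized the continuum Hamiltonian for arbitrary internal symmetry and showed that the Jastrow function is its ground state. Through the strong-coupling limit \cite{Poly} they drew the same conclusion for the HS and supersymmetric $t$-$J$ chains. Eigenfunctions, norms and dynamics of these solvable models have since been worked out in detail \cite{Opdam,BF,Uglov,LS,JLM}.

These treatments identify the ground state by comparing all the levels, and so they require a complete solution. None is known for the lattice models of Ref.~\cite{HH} with $l\ge2$. Ha and Haldane claimed, with support from diagonalization of small systems, that the Jastrow states describe the ground state up to the density $(l+1/\nu)^{-1}$. Tu \emph{et al.} \cite{Tu} wrote a closely related Hamiltonian as a difference of positive operators, and also identified its ground state numerically. We know of no published proof for these lattice models.

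In this paper we turn the triangularity of Ref.~\cite{KK} into operator inequalities, which can be used when the spectrum is unknown. They have two applications. First, at integer coupling and for arbitrary internal symmetry, the ground-state theorem of Ref.~\cite{KK} extends to an infinite-dimensional family of kinetic energies. Second, the claim of Ha and Haldane holds for $\nu=1$ and every even $l$ in a fixed fraction of their density range, and in asymptotically the whole range for large $l$. In both cases we also determine the low-lying levels. The precise statements are (A) and (B) below.

We place $N$ particles on a ring of length $L$. Let $|x|$ be the distance along the ring, and put $q=2\pi/L$, $x_{ij}=x_i-x_j$, $d(x)=(L/\pi)|\sin(\pi x/L)|$ and $v=d^{-2}$. For a positive integer $\lambda$ the Hamiltonian is
\begin{equation}
H=\sum_i p_i^2+\sum_{i\ne j}\lambda\left[\lambda-(-1)^\lambda M_{ij}\right]v(x_{ij}),\label{H}
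\end{equation}
where $M_{ij}$ exchanges coordinates. This is the model of Ref.~\cite{KK} with $\zeta=(-1)^\lambda$. For now the particles are distinguishable, and any common twist of the boundary condition is allowed. A finite sum of plane waves is called a polynomial. We write $A[f]=\langle f,Af\rangle$ and $t_+=\max(t,0)$. The relation $\kappa'\preceq\kappa$ means that $\kappa'$ lies in the convex hull of the permutations of the vector $\kappa$.

We use the following known facts \cite{Suth,KK,Opdam,BF}. Let $\Delta=\prod_{i<j}\sin(\pi x_{ij}/L)$. The operator $H$ has a complete orthogonal set of eigenfunctions, namely $\Delta^\lambda$ times the nonsymmetric Jack polynomials, labeled by momentum vectors $\kappa$. Those with labels $\kappa'\preceq\kappa$ span the same space as the functions $\Delta^\lambda e^{i\kappa'\cdot x}$ with $\kappa'\preceq\kappa$. With $\kappa$ arranged in decreasing order, the energy is $\sum_jk_j^2$, where the rapidities are
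\begin{equation}
k_j=\kappa_j+\varrho_j,\qquad \varrho_j=\frac{\pi\lambda}{L}(N+1-2j).
\end{equation}
For a convex function $\varphi\ge0$, let $F_\varphi$ be the operator with the same eigenfunctions and with eigenvalues $\sum_j\varphi(k_j)$.

The basic observation is the following criterion. \emph{A polynomial divisible by $\Delta^\lambda$ lies in the spectral subspace $F_\varphi\le E$ if and only if each of its plane waves $e^{ip\cdot x}$ satisfies $\sum_i\varphi(p_i)\le E$.}

To prove it, recall that the Newton polytope of a polynomial is the convex hull of its momenta, and that Newton polytopes add under multiplication. The polytope of $\Delta^\lambda$ is $\{p\preceq\varrho\}$. Hence an eigenfunction contains only momenta $p\preceq k$, and convexity gives the ``only if'' part. Conversely, suppose that the polytope of $\Delta^\lambda\Phi$ lies in the convex set $\sum_i\varphi(p_i)\le E$. If $\kappa$ occurs in $\Phi$, this polytope contains the sum of $\kappa$ and any permutation of $\varrho$. One such sum is a permutation of the rapidity vector $k$ of $\kappa$, so that $\sum_j\varphi(k_j)\le E$. Finally, $\Delta^\lambda e^{i\kappa\cdot x}$ is a combination of eigenfunctions with $k'\preceq k$, which proves the ``if'' part. The same proof applies when the particles are divided into mutually noninteracting groups. One then uses the product of the $\Delta$'s of the groups, and permutations within the groups.

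Now let $A,B\ge0$, and let an isometry $I$ map the spectral subspace $A\le E$ into $B\le E$ for every $E$. Then $\|1_{B>E}If\|^2\le\|1_{A>E}f\|^2$, and integration over $E$ gives $B[If]\le A[f]$. This is the spectral order of Olson \cite{Olson}. With $I=1$ the criterion yields
\begin{equation}
\sum_i\varphi(p_i)\le F_\varphi.\label{schur}
\end{equation}
The classical counterpart is Schur's majorization of the diagonal of the Lax matrix \cite{Moser} by its eigenvalues.

There is also a local form. Let $\chi_a(x)$ be periodic polynomials with momenta in $[-\omega,\omega]$ and $\sum_a|\chi_a|^2=1$. As in geometric localization \cite{DG}, we distribute the particles among ``windows'' $a$ by the isometry
\begin{equation}
(I\Psi)_{a_1\cdots a_N}=\chi_{a_1}(x_1)\cdots\chi_{a_N}(x_N)\Psi.
\end{equation}
For a given $k_F\ge0$ we take from now on
\begin{equation}
\varphi(k)=(|k|-k_F)_+^2,\qquad \tilde\varphi(k)=(|k|-k_F-\omega)_+^2.
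\end{equation}
Let $F^{(a)}_{\tilde\varphi}$ act on the particles with label $a$, regarded as a separate Sutherland system on the whole ring. The map $I$ preserves divisibility and changes each momentum by at most $\omega$. Applying the criterion before and after $I$, we find
\begin{equation}
\sum_aF^{(a)}_{\tilde\varphi}[I\Psi]\le F_\varphi[\Psi].\label{local}
\end{equation}
It is essential below that Eq.~(\ref{local}) has no additive localization error.

We now include the internal symmetry. In a sector of the SU($\nu,\mu$) model with given color numbers, $\Phi=\Psi/\Delta^\lambda$ is antisymmetric in the particles of some colors and symmetric in those of each other color. As in Ref.~\cite{KK}, we take $\Phi$ periodic and the antisymmetric groups of odd sizes $M_\sigma$. Every remaining particle is counted as a group with $M_\sigma=1$. The Jastrow function is
\begin{equation}
\Psi_g=\Delta^\lambda\prod_\sigma\prod_{i<j\in\sigma}\sin\frac{\pi x_{ij}}{L}.
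\end{equation}
Its label $\kappa^0$ consists of $M_\sigma$ consecutive momenta centered at zero for each $\sigma$. We denote its energy by $E_0$ and its rapidities by $k^0_j$, and set
\begin{equation}
k_F=k_1^0=\frac{\pi}{L}\left[\lambda(N-1)+\max_\sigma M_\sigma-1\right].
\end{equation}

For $u\ge0$, let $n$ be the number of $k_j^0$ that exceed $u$. Any rapidities in the sector satisfy
\begin{equation}
\sum_j(|k_j|-u)_+\ge\sum_{j\le n}(k_j-k_{N+1-j})-2nu,\label{layer}
\end{equation}
with equality for $k^0$. Suppose that $n_\sigma$ of the $n$ largest entries of $\kappa^0$ belong to the group $\sigma$. In any allowed $\kappa$ the entries of this group are distinct. The sum of its $n_\sigma$ largest entries therefore exceeds that of its $n_\sigma$ smallest by at least $qn_\sigma(M_\sigma-n_\sigma)$, which is the value for $\kappa^0$. Thus the right-hand side of Eq.~(\ref{layer}) is smallest at $k^0$. We integrate over $u$, using $2\int_0^{k_F}(|k|-u)_+du=k^2-\varphi(k)$, and obtain
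\begin{equation}
Y\equiv H-E_0\ \ge\ F_\varphi\ \ge\ \sum_i(|p_i|-k_F)_+^2.\label{Y}
\end{equation}

This leads to our first result. Let $H_\epsilon$ be the Friedrichs extension of the operator obtained from Eq.~(\ref{H}) by the replacement $p_i^2\to\epsilon(p_i)$, defined on the polynomials divisible by $\Delta^\lambda$.

\medskip\noindent
(A) \emph{Let $b\ge k_F$. Suppose that $\epsilon(p)=p^2$ for $|p|\le b$, and that $\epsilon(p)\ge2b|p|-b^2$ for $|p|>b$. Then $\Psi_g$ is a ground state of $H_\epsilon$ in its sector. Below $E_0+(b-k_F)^2$, the levels and eigenfunctions of $H_\epsilon$ in this sector are exactly those of $H$.}
\medskip

Indeed, an eigenfunction of $H$ with all $|k_j|\le b$ contains only momenta $|p_i|\le b$. It is therefore an eigenfunction of $H_\epsilon$ with the same energy. Equation (\ref{schur}) gives $H_\epsilon\ge H-F_{\varphi_b}$, where $\varphi_b=(|k|-b)_+^2$. Hence $H_\epsilon-E_0\ge F_\varphi-F_{\varphi_b}$. The last operator is at least $(b-k_F)^2$ on all the remaining eigenfunctions, which proves (A).

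Next we turn to the lattice. Let $L$ be an integer, $m\ge3$ an odd integer, and $g=m(m-1)$. For $N\ge2$ spinless fermions on the integer sites we consider
\begin{equation}
H_{\rm lat}=\sum_i\hat p_i^{\,2}+gV,\qquad V=\sum_{i\ne j}v(x_{ij}).
\end{equation}
The lattice momentum $\hat p$ takes its values in $(-\pi,\pi]$ on the grid $K=q[\mathbb Z+(N-1)/2]$, which is the closed-shell boundary condition. When $L+N$ is odd, $\hat p^2$ is the hopping $2(-1)^r/d(r)^2$ over the distance $r$, plus a constant. In that case $H_{\rm lat}/2$ is, up to a constant and a gauge transformation, the lattice model of Ref.~\cite{HH} with one color and $l=m-1$.

The continuum counterpart is $H=\sum_ip_i^2+gV$, that is, Eq.~(\ref{H}) with $\lambda=m$ acting on antisymmetric functions. Here
\begin{equation}
\Psi_g=\Delta^m,\qquad k_F=\frac{\pi m(N-1)}{L},\qquad E_0=\frac{\pi^2m^2}{3L^2}N(N^2-1).
\end{equation}
The limiting density $1/m$ corresponds to $k_F=\pi$. Since the Sutherland eigenfunctions are complete, $H$ is the operator of the form sum of its two terms. Its form domain thus contains all antisymmetric polynomials.

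\medskip\noindent
(B) \emph{For every $0<\theta<1$ there are positive constants $m_0$, $\theta_0$ and $\gamma$, depending only on $\theta$, with the following property. Let $k_F\le\theta\pi$, and suppose that either $m\ge m_0$ or $k_F\le\theta_0\pi$. Then $\Delta^m$ is the unique ground state of $H_{\rm lat}$, with energy $E_0$. Below $E_0+\gamma$ the spectra of $H_{\rm lat}$ and $H$ coincide, with multiplicities, and the eigenfunctions of $H_{\rm lat}$ are those of $H$ restricted to the lattice.}
\medskip

To prove (B) we embed the lattice states in the continuum, and show that the energy gained in the embedding is less than a fixed fraction of $Y$. We put
\begin{equation}
\eta=\frac{\pi(1-\theta)}{2},\qquad \delta=\frac{\eta^2}{128},\qquad b_n=\pi-n\delta,\qquad s_n(p)=4\pi\delta\,1_{|p|>b_n}
\end{equation}
for $n=1,2,3$, so that $b_3\ge k_F+\eta$. The letter $C$ denotes constants depending only on $\theta$. Because $q\le2k_F/m$, we may assume $q\le\eta/4$ by the choice of $m_0$ and $\theta_0$.

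Let ${\cal R}_n$ be the space of antisymmetric polynomials in $x=(x_1,x_2)$ that have $|p_1|,|p_2|\le b_n$ and vanish to third order at $x_1=x_2$. Our two-body operators are Hermitian and commute with the exchange. Their kernels may contain delta functions, and are written as measures $X(x,dy)$. We shall use the Schur test
\begin{equation}
|\langle f,Xf'\rangle|^2\le\int\mu|f|^2\int\mu|f'|^2,\qquad \mu(x)=\int|X(x,dy)|.\label{test}
\end{equation}

The embedding is Meyer's interpolation \cite{Meyer}. Choose a smooth even function $u\ge0$ that equals $1$ for $|p|\le\pi-\delta$ and $0$ for $|p|\ge\pi+\delta$, with $u(p)^2+u(p-2\pi)^2=1$ on $[0,2\pi]$. Let $J$ map the site $a$ to
\begin{equation}
w_a(x)=\frac1L\sum_{p\in K}u(p)e^{ip(x-a)}.
\end{equation}
These functions are real and orthonormal. By Poisson summation, they and their derivatives decay faster than any power of $|x-a|$, uniformly in $L$. We use $J$ also for its tensor powers. It leaves plane waves with $|p|\le b_1$ unchanged, and
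\begin{equation}
J^\dagger p^2J-\hat p^2\le J^\dagger s_1(p)J.\label{kin}
\end{equation}

For the potential we claim that there are a two-body operator $X$ and a constant $c=c(\theta)\in(0,1)$ such that, on antisymmetric functions,
\begin{gather}
J^\dagger vJ-v_{\rm lat}=J^\dagger XJ,\qquad X{\cal R}_1=0,\qquad X\le(1-c)v,\label{X1}\\
\int(1+|x-y|)^3|X(x,dy)|\le C(1+|x_{12}|)^{-4}.\label{X2}
\end{gather}
Here $v_{\rm lat}$ is $v$ on the lattice, with $v_{\rm lat}(0)=0$, and $|x-y|=|x_1-y_1|+|x_2-y_2|$.

Let us first estimate $X_0=J^\dagger vJ-v_{\rm lat}$. We split $v=v_<+v_>$ by a smooth cutoff, with $v_<$ supported in $|x_{12}|<1$ and $v_>=0$ near the origin. The elements of $v_<$ between antisymmetrized products of the $w_a$ are finite, since these products vanish at $x_1=x_2$. They decay rapidly with the diameter of the four sites. The rest of $X_0$ has the elements
\begin{equation}
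\int\left[v_>(x_{12})-v_>(a-b)\right]w_a(x_1)w_{a'}(x_1)w_b(x_2)w_{b'}(x_2)\,dx.
\end{equation}
We expand the bracket about $(a,b)$. The linear term involves $\int(x-a)w_aw_{a'}dx$. On the infinite line this vanishes, by reflection about $(a+a')/2$ and orthogonality. On the ring it is therefore smaller than any power of $1/L$. In the remainder we use $|v_>''(r)|\le C(1+|r|)^{-4}$. Thus the elements of $X_0$ are bounded by $(1+|a-b|)^{-4}$ times a rapidly decreasing function of $|a-a'|+|b-b'|$. By Eq.~(\ref{test}) we have $X_0\le Cv_{\rm lat}$, and so $X_0\le(1-c_1)J^\dagger vJ$ for some $c_1>0$.

It remains to extend this bound off the range of $J$. Let $Q=JJ^\dagger$, whose kernel decays rapidly in $|x-y|$. For small $\varepsilon$ put $t=(d^2+\varepsilon^{-2})^{-1/2}$ and $U=(v-t^2)1_{|x_{12}|>\varepsilon}$. For antisymmetric $f$ we have
\begin{gather}
\|tQf\|\le(1+C\varepsilon)\|tf\|,\qquad
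\int_{|x_{12}|\le\varepsilon}v|Qf|^2\le C\varepsilon\,v[f],\nonumber\\
U[Qf]\le(1+\varepsilon)U[f]+(1+\varepsilon^{-1})U[(1-Q)f].
\end{gather}
The first bound follows by commuting $t$ with $Q$, since $|t(x)-t(y)|\le\varepsilon|x-y|\,t(y)$. The second follows because $Qf$ vanishes at $x_1=x_2$ and $\partial_1Q$ has a rapidly decaying kernel. The third is the Schwarz inequality. Consequently
\begin{equation}
X=JX_0J^\dagger-(1+\varepsilon^{-1})(1-Q)U(1-Q)
\end{equation}
obeys $X\le(1-c_1)(1+C\varepsilon)v$. We fix $\varepsilon$ so that this factor is less than one. Equation (\ref{X2}) then holds, as $U\le C(1+|x_{12}|)^{-4}$. If $f\in{\cal R}_1$, then $Qf=f$, and $vf$ is a polynomial with momenta in $[-b_1,b_1]$ that vanishes at $x_1=x_2$. On both $f$ and $vf$ the map $J^\dagger$ is restriction to the lattice, so that $Xf=0$. This proves the claim.

For a lattice state $\psi$ and $\Psi=J\psi$, Eqs.~(\ref{kin}) and (\ref{X1}) give
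\begin{equation}
(H_{\rm lat}-E_0)[\psi]\ge Y[\Psi]-Z[\Psi],\qquad Z=g\sum_{i\ne j}X_{ij}+\sum_is_1(p_i).\label{Z}
\end{equation}

Before estimating $Z$ we derive a rough bound that controls all error terms. Define the two-body form
\begin{equation}
D[f]=\min_{f'\in{\cal R}_3}\int(1+|x_{12}|)^{-3/2}|f-f'|^2dx.
\end{equation}
Then we have
\begin{equation}
\sum_{i\ne j}D_{ij}[\Psi]\le C\,Y[\Psi].\label{D}
\end{equation}
The proof uses the Pauli principle in the form $\sum_jA_j\le{\rm tr}A$, valid for a one-body operator $A\ge0$. All momenta of $\Psi$ satisfy $|p|\le4$, and there are at most $2L$ such momenta. A positive measure, compressed to this band, thus has trace at most twice its total mass.

We begin with the factorization of $H$ \cite{SS}, which reads
\begin{equation}
Y[\Psi]=\sum_i\|G_i\|^2,\qquad G_i=\partial_i\Psi-\frac{\pi m}{L}\sum_{j\ne i}\cot\frac{\pi x_{ij}}{L}\,\Psi.
\end{equation}
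The polynomial $G_i$ lies in the same band as $\Psi$ and is antisymmetric in the $x_j$ with $j\ne i$. At $x_j=x_i$ it equals $(1-m)\partial_i\Psi$. The Pauli bound at fixed $x_i$ gives
\begin{equation}
\sum_{i\ne j}\int_{x_i=x_j}|\partial_i\Psi|^2\le\frac{2Y[\Psi]}{(m-1)^2}.\label{contact}
\end{equation}
Let $P$ project onto $|p|\le b_3-\eta/2$. Equation (\ref{Y}) implies $\sum_i\|(1-P_i)\Psi\|^2\le CY[\Psi]$. We write $\Psi^{ij}=(1-P_iP_j)\Psi=(1-P_i)\Psi+P_i(1-P_j)\Psi$. Applying the Pauli bound to the sum over $j$ in the first term, and over $i$ in the second, we get
\begin{equation}
\sum_{i\ne j}\left[\int(1+|x_{ij}|)^{-3/2}|\Psi^{ij}|^2+\int_{x_i=x_j}|\partial_i\Psi^{ij}|^2\right]\le CY[\Psi].\label{high}
\end{equation}

As a function of $x_1$ and $x_2$, the remaining part $P_1P_2\Psi$ belongs to ${\cal R}_3$ if its derivative $\alpha(x)=\partial_1P_1P_2\Psi|_{x_1=x_2=x}$ vanishes. For each Fourier component $\alpha_pe^{ipx}$, choose $p_1,p_2\in K$ with $p_1+p_2=p$ and $\eta/2\le p_1-p_2\le\eta$. Then $|p_1|,|p_2|\le b_3$, and this component is removed by subtracting
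\begin{equation}
\frac{\alpha_p}{i(p_1-p_2)}\left[e^{i(p_1x_1+p_2x_2)}-e^{i(p_2x_1+p_1x_2)}\right].
\end{equation}
Terms with different $p$ are orthogonal for the weight in $D$. The weighted square norm of their sum is thus at most $C\int|\alpha|^2$. Equations (\ref{contact}) and (\ref{high}) now yield Eq.~(\ref{D}).

We next choose the windows, with a width $\omega\le\delta$ in momentum to be fixed at the end. Let $\ell=A/\omega$ with a large constant $A$. Divide the ring into intervals of lengths between $\ell$ and $2\ell$. Let $\rho_a$ be the indicator of the $a$-th interval, convolved with the normalized Fej\'er kernel of degree $\lfloor\omega/q\rfloor$. If $L<2\ell$, we use a single window with $\rho=1$. Then $\sum_a\rho_a=1$ and $\int\rho_a\le2\ell$. By the Fej\'er--Riesz theorem $\rho_a=|\chi_a|^2$, where $\chi_a$ has momenta in $[-\omega,\omega]$.

A bar will denote the average over translations of the family $\{\chi_a\}$ and over its complex conjugation. If a two-body operator is applied to $I\Psi$ only within windows, the averaged expectation is that in $\Psi$ with the kernel multiplied by
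\begin{equation}
W(x,y)=\overline{\sum_a\chi_a^*(x_1)\chi_a^*(x_2)\chi_a(y_1)\chi_a(y_2)}.
\end{equation}
This function is real. By H\"older's inequality $|W|\le W_0$, where $W_0=L^{-1}\sum_a\int\rho_a^2$ is its value when the four points coincide. Bernstein's inequality bounds its second derivatives by $\omega^2$, so that
\begin{equation}
0\le W_0-W\le C\min\left\{1,\ \omega^2(|x_{12}|+|x-y|)^2\right\}.\label{W}
\end{equation}
The Fej\'er kernel has mass $O(1/\omega r)$ beyond the distance $r$. Hence $W_0\to1$ uniformly as $A\to\infty$, and we fix $A\ge1$ so that $W_0\ge1-c/4$.

We compensate for $W$ by defining
\begin{equation}
X'=X\circ\frac{2W_0-W}{W_0^2},\qquad X-X'\circ W=X\circ\left(1-\frac{W}{W_0}\right)^2,\label{Xp}
\end{equation}
where $\circ$ multiplies kernels pointwise. Multiplication by $\chi_a(x_1)\chi_a(x_2)$ maps ${\cal R}_{n+1}$ into ${\cal R}_n$. Thus $X'$ annihilates ${\cal R}_2$, and the second operator in Eq.~(\ref{Xp}) annihilates ${\cal R}_3$. The operator $X'$ obeys Eq.~(\ref{X2}). From Eqs.~(\ref{test}), (\ref{X2}) and (\ref{W}) we have $X'-X/W_0\le C\omega^2v$. For small $\omega$ this gives
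\begin{equation}
X'\le(1-c/2)v.\label{Xpv}
\end{equation}
Likewise, $(1-W/W_0)^2\le C\omega^{5/2}(|x_{12}|+|x-y|)^{5/2}$ implies $X-X'\circ W\le C\omega^{5/2}D$. Since $\chi_a$ shifts momenta by at most $\delta$, we also have $s_1\le\sum_a\chi_a^*s_2\chi_a\le s_3$. Let $Z^{(a)}$ be the operator $g\sum_{i\ne j}X'_{ij}+\sum_is_2(p_i)$ for the particles in the window $a$. With Eq.~(\ref{D}) we arrive at
\begin{equation}
Z[\Psi]\le\overline{\sum_aZ^{(a)}[I\Psi]}+Cg\omega^{5/2}Y[\Psi].\label{Zloc}
\end{equation}

Windows with more than $n_0=8\ell+2$ particles contribute only to the error. Suppose that one or two specified particles carry the label $a$. Summed over the labels of the others, the weight of such a crowded window is at most
\begin{equation}
e^{2-n_0}\prod_{j\ {\rm unspecified}}\left[1+(e-1)\rho_a(x_j)\right].
\end{equation}
For fermions $\prod_j(1+B_j)\le e^{{\rm tr}B}$ when $B\ge0$. On the band $|p|\le4$ the weight is therefore at most $\exp[2-n_0+4(e-1)\ell]\le e^{-\ell}$, as an operator on the unspecified particles. On the specified pair we bound $X'$ by $C$ times the positive form $D$ defined with ${\cal R}_2$ in place of ${\cal R}_3$. After multiplication by $\chi_a\chi_a$ and summation over $a$, this form is at most $D$. On a specified single particle we use $\sum_a\chi_a^*s_2\chi_a\le s_3\le\varphi$. By Eqs.~(\ref{Y}) and (\ref{D}), the total contribution is at most $Cge^{-\ell}Y[\Psi]\le Cg\omega^{5/2}Y[\Psi]$.

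We are left with a window containing $n\le n_0$ particles. In this step $H$, $V$ and $F=F_{\tilde\varphi}$ refer to these particles, $T=H-gV$, and the other coordinates are parameters. Put
\begin{equation}
\Lambda=(16/c)^2\,n_0\,(k_F+\omega)^2.
\end{equation}
We decompose an antisymmetric polynomial as $f=f_0+f_1+f_2$ along the eigenfunctions of $H$. The part $f_0$ contains those with all $|k_j|\le b_2$. Among the others, $f_1$ contains those with energy at most $\Lambda$, and $f_2$ the rest. In each pair of variables $f_0$ belongs to ${\cal R}_2$, so that $Z^{(a)}f_0=0$. For the other parts we have
\begin{equation}
F[f_1]\ge\eta^2\|f_1\|^2,\qquad F[f_2]\ge(1-c/8)H[f_2].\label{F12}
\end{equation}
The second inequality follows from $\tilde\varphi(k)\ge(1-c/16)k^2-(16/c)(k_F+\omega)^2$.

The part $f_1$ is small at short distances. Since $v''\le6v^2$, we have $\nabla^2V\le6V^2$. Integration by parts is allowed because $f_1$ is divisible by $\Delta^3$, and it gives
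\begin{equation}
{\rm Re}\langle Vf_1,Hf_1\rangle=\int V|\nabla f_1|^2+\int\left(gV^2-\tfrac12\nabla^2V\right)|f_1|^2\ge(g-3)\|Vf_1\|^2.
\end{equation}
As $g\ge6$, it follows that $\|Vf_1\|\le(2\Lambda/g)\|f_1\|$. In Eq.~(\ref{test}) for $X'$ we have both $\mu\le Cv^2$ and $\mu\le Cv$. We use the former for $f_1$ and the latter for $f_2$. With $\tau=C\Lambda/\sqrt g$ this yields
\begin{equation}
g\Big|\sum_{i\ne j}X'_{ij}[f_1]\Big|\le\tau^2\|f_1\|^2,\qquad
g\Big|\sum_{i\ne j}\langle f_1,X'_{ij}f_2\rangle\Big|\le\tau\|f_1\|\,(gV[f_2])^{1/2}.
\end{equation}
Our choice of $\delta$ ensures $2s_2\le\tilde\varphi/4\le p^2/4$. By the Schwarz inequality and Eq.~(\ref{schur}), the one-body part of $Z^{(a)}[f]$ is then at most $(F[f_1]+T[f_2])/4$. Together with Eq.~(\ref{Xpv}) we obtain
\begin{equation}
Z^{(a)}[f]\le(1-c/2+\tau)H[f_2]+\tfrac14F[f_1]+(\tau+\tau^2)\|f_1\|^2.
\end{equation}
If $\tau\le\min(c,\eta^2)/8$, Eq.~(\ref{F12}) shows that
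\begin{equation}
Z^{(a)}[f]\le(1-c/4)F[f].\label{win}
\end{equation}

We now sum Eq.~(\ref{win}) over the windows by means of Eqs.~(\ref{local}) and (\ref{Y}). Equation (\ref{Zloc}) becomes $Z[\Psi]\le(1-c/4+Cg\omega^{5/2})Y[\Psi]$. Since $n_0\le C/\omega$, there is a constant $c_0=c_0(\theta)>0$ such that the conditions
\begin{equation}
\omega\le c_0,\qquad g\omega^{5/2}\le c_0,\qquad (k_F+\omega)^2\le c_0\,\omega\sqrt g\label{cond}
\end{equation}
justify all the steps above and make $Cg\omega^{5/2}\le c/8$. Equation (\ref{Z}) then gives the operator inequality
\begin{equation}
H_{\rm lat}-E_0\ \ge\ \frac c8\,J^\dagger(H-E_0)J.\label{main}
\end{equation}
Take $\omega=\xi g^{-2/5}$ with $\xi=\min(c_0,1)/4$. The first two conditions in Eq.~(\ref{cond}) hold, and the third reads $(k_F+\omega)^2\le c_0\xi g^{1/10}$. It is satisfied for all $k_F\le\theta\pi$ when $m$ is large, and for all $m$ when $k_F\le\xi$. This determines $m_0$ and $\theta_0$.

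Finally, consider the eigenfunctions of $H$ with all $|k_j|\le b_1$. Their momenta lie inside the Brillouin zone. Their restrictions to the lattice are therefore orthogonal eigenfunctions of $H_{\rm lat}$ with the same energies, as found for the Jastrow states in Refs.~\cite{Haldane,HH}. The map $J$ takes these restrictions back to the continuum eigenfunctions. If $\psi$ is orthogonal to all of them, $J\psi$ contains only eigenfunctions with some $|k_j|>b_1$. On those, $Y\ge\eta^2$ by Eq.~(\ref{Y}). Equation (\ref{main}) thus proves (B) with $\gamma=c\eta^2/8$.

To summarize, the triangular form of the Sutherland Hamiltonian controls more than its own spectrum. In the continuum it fixes the ground state for all the dispersions in (A), with arbitrary internal symmetry. On the lattice it gives the comparison (\ref{main}). Because $\gamma$ does not depend on $L$, the whole low-energy spectrum of the lattice fermions in (B) is that of the Sutherland model, without any finite-size correction.

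We close by stating what has not been proved. The constants in (B) have not been evaluated, and at fixed $m$ the argument does not reach the limiting density itself. The lattice result also does not cover even $m$, which is Haldane's anisotropic spin chain \cite{Haldane}, or more than one color. In those cases the interpolated wave function need not vanish when two particles meet between lattice sites, so its continuum potential energy diverges. Equations (\ref{local}) and (\ref{Y}) remain valid there, but a different embedding is required.

\end{document}
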